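# Provable detection of localization-protected topological order by purity-regularized integrals of motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The topology of a many-body-localized (MBL) system can be probed by optimizing conventional and topological local integrals of motion over quantum circuits and comparing their commutators with the Hamiltonian. We show that this test can fail, and we give a replacement that provably succeeds. For the disordered Kitaev chain ($d=1$) and toric code ($d=2$), the optimal commutator cost of the wrong ansatz is $e^{-\Theta(\ell^d)}$, where $\ell$ is the linear gate size. For some topological MBL Hamiltonians in two dimensions, the wrong ansatz even has the lower cost. We add to the cost the local linear entropy of the approximate eigenstates. A single good circuit then certifies that every circuit of the other class performs worse. Under explicit localization and non-resonance conditions, the new test selects the correct phase for every localization length, at gate sizes independent of the system size. Near the commuting limits we prove success without these conditions, with a margin of order $\ell^{-d}$ that is optimal up to a logarithm.

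## I. Introduction

MBL systems have an extensive set of local integrals of motion (LIOMs) [1], which allows topological order to survive in highly excited eigenstates [2]. In a topological MBL phase, these integrals are dressed stabilizers of a topological code, called tLIOMs [3]; see also Ref. [4].

Wahl, Venn and Béri [5] turned this description into a detection method. They parametrize LIOMs and tLIOMs by two-layer circuits [6], minimize the commutators with the Hamiltonian, and assign the phase to the ansatz with the lower cost. They applied this to the interacting Kitaev chain, and later to the perturbed toric code [7]. Both studies are numerical and leave two questions open. Minimization only bounds a cost from above, so how can one exclude a better circuit for the losing ansatz? And does the correct ansatz really have the lower optimum?

Here we answer both. The commutator criterion is not valid in general, because many-body resonances let the wrong ansatz imitate the right one (Theorem 1). The imitation superposes locally distinguishable eigenstates, so it lowers their local purity. Penalizing this loss gives a figure of merit with a certificate valid for any Hamiltonian (Theorem 2), and with a guarantee of correct detection at any localization length (Theorem 3). All results are analytic.

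Several ingredients have precedents. Pairing levels of opposite parity is a known way to define many-body Majorana modes [8], and our estimate of the pairing error uses a second-moment method familiar from number partitioning [9]. Lemma 1 adapts string-order and loop arguments from circuit lower bounds [10]. The purity term is a sum of Mazur weights, which have been used to count LIOMs [11].

## II. (Topological) LIOM ansätze

We consider a ring of $N=L$ fermionic sites ($d=1$) or a torus of $N=L^2$ qubits ($d=2$), with $L$ even. Distances are in the maximum norm. For fermions, all Hamiltonian terms and unitaries are parity even. There are two *classes* of stabilizers $S_x$, with one stabilizer per site:

- **Trivial:** $S_x=Z_x$, where $Z_x=i\gamma_{2x-1}\gamma_{2x}$ on the ring.
- **Topological:** $S_x=i\gamma_{2x}\gamma_{2x+1}$ on the ring. On the torus, $S_x$ is $X^{\otimes4}$ or $Z^{\otimes4}$ on the plaquette with lower left corner $x$, in a checkerboard pattern.

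A *frame* is a family $\tau_x=US_xU^\dagger$ with $U=U_{\rm out}U_{\rm in}$. Each layer consists of arbitrary gates on cubes of even side $\ell$, and the layers are offset by $\ell/2$ along each axis. If $\ell$ does not divide $L$, we use $2\lceil L/\ell\rceil$ cuts per axis, spaced as evenly as possible and assigned alternately to the layers. Conjugation by $U$ or $U^\dagger$ enlarges supports by at most $2\ell$. We assume $L\ge K\ell$ for a large absolute constant $K$. The symbols $c,C$ denote positive constants independent of $\ell$ and $L$.

Let $\langle A,B\rangle=2^{-N}\operatorname{tr}A^\dagger B$, with norm $\|\cdot\|_2$. We write $\|\cdot\|$ for the operator norm and $\mathbb E$ for the disorder average. Up to normalization, the figure of merit of Refs. [5,7] is

$$
f(\tau)=\frac1{2N}\sum_x\|[H,\tau_x]\|_2^2 . \tag{1}
$$

Its minima over the two classes are $f_{\rm triv}$ and $f_{\rm top}$.

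A *string* is a Pauli string or a Hermitian even Majorana monomial. We use a standard property of the stabilizers above.

**(S)** A string inside a cube of side at most $L/2$ either anticommutes with some stabilizer or is, up to sign, a product of stabilizers inside that cube.

Let $P_s$ project onto the joint eigenspace $\tau_x=s_x$. The nonzero $P_s$ have equal rank, and the states $P_s/\operatorname{tr}P_s$ are the *approximate eigenstates*. With $\langle O\rangle_s$ their expectation values, the map

$$
\mathcal D_\tau O=\sum_s\langle O\rangle_sP_s
$$

is the orthogonal projection onto functions of the $\tau_x$. If $O$ is supported within distance $\ell$ of $x$, then (S) gives $P_sOP_s=\langle O\rangle_sP_s$. It also shows that $\langle O\rangle_s$ depends only on the $s_y$ with $|y-x|\le3\ell$. There are at most $\nu=(7\ell)^d$ such $y$. Finally, for any function $F$ of the frame,

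$$
\|[H,F(\tau)]\|_2^2=\sum_{s,s'}|F(s)-F(s')|^2\,\|P_sHP_{s'}\|_2^2 . \tag{2}
$$

Topology enters through the following lemma, proved in Appendix A.

**Lemma 1.** There is an absolute constant $K_0$ with the following property. Let $\tau,\tau'$ be frames of different classes, and let $Q$ be a cube of side $K_0\ell$. In any state where all $\tau_x$ with $x\in Q$ have definite values,

$$
\sum_{x\in Q}\big(1-\langle\tau'_x\rangle^2\big)\ge\tfrac14 .
$$

Consequently,

$$
\frac1N\sum_x\|\tau'_x-\mathcal D_\tau\tau'_x\|_2^2\ge c\,\ell^{-d}. \tag{3}
$$

## III. Models

The commuting representative of either class is

$$
H_0=\sum_xJ_xS_x ,
$$

with independent standard Gaussian $J_x$. With periodic boundaries, the models of Refs. [5,7] have the form

$$
H=H_0+\sigma\sum_xh_x , \tag{4}
$$

where the $h_x$ are independent of the $J$'s, act within distance 1 of $x$, and satisfy $\mathbb E\|h_x\|^2\le1$.

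To describe a whole phase, fix $\xi,\alpha,C_1,C_2>0$ and $0<\kappa\le1$. Set $\varepsilon(k)=C_1e^{-(k/\xi)^\kappa}$. We call a random $H$ *MBL in the class of $S$* if three conditions hold.

**(H1) Locality.** $H=\sum_{x,k}h_{x,k}$, where $h_{x,k}$ acts within distance $k$ of $x$ and $(\mathbb E\|h_{x,k}\|^4)^{1/4}\le\varepsilon(k)$.

**(H2) Integrals of motion.** There is a unitary $V$ such that all $I_x=VS_xV^\dagger$ commute with $H$. For each even $k\le L/K$, there is a two-layer circuit $V_k$ of gate size $k$ with

$$
\mathbb E\|V_kAV_k^\dagger-VAV^\dagger\|_2^2\le\varepsilon(k)^2,\qquad
\mathbb E\|V_k^\dagger AV_k-V^\dagger AV\|_2^2\le\varepsilon(k)^2
$$

for every single-site Pauli or Majorana operator $A$.

**(H3) Non-resonance.** Let $F$ be a nonempty set of sites in a cube of side $R\le L/2$. Choose a joint eigenspace $s$ of the $I_x$ uniformly at random, and let $s^F$ be $s$ with the signs in $F$ reversed. The probability, over the disorder and $s$, that $H$ has eigenvalues in the sectors $s$ and $s^F$ within $\omega$ of each other is at most $e^{C_2R^d}\omega^\alpha$.

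The localization length $\xi$ need not be small, and the disorder averages allow rare regions. Stretched-exponential average tails are the form recently obtained for trivial spin chains under limited level attraction [12]. Condition (H3) is an analogue of that assumption [13] for local transitions.

## IV. Limits of the commutator test

We first benchmark $f$ on systems whose phase is known exactly.

**Theorem 1.** Let $S$ be topological, let $\ell$ be sufficiently large, and let $20\ell$ divide $L$.

(a) For $H=H_0$,

$$
e^{-C\ell^d}\le\mathbb E f_{\rm triv}\le e^{-c\ell^d}.
$$

(b) Fix any $\xi>0$ if $d=2$, or any $\xi$ above an absolute constant if $d=1$. There are Hamiltonians $H^{(\ell)}$ that are MBL in the topological class, with this $\xi$, with $\kappa=\alpha=1$, and with $C_1,C_2$ independent of $\ell$ and $L$, such that at gate size $\ell$

$$
\frac{\mathbb E f_{\rm triv}}{\mathbb E f_{\rm top}}\le\frac1d+o(1)\qquad(\ell\to\infty).
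$$

The proofs are in Appendices B and C. The conventional ansatz gives up one stabilizer per gate. Flipping that stabilizer would cost an energy of order one, but a bath of $m$ nearby stabilizers absorbs this energy up to an error exponentially small in $m$.

By part (a), exponential convergence in $\ell$ does not identify the class. By part (b), no gate size makes the comparison of costs reliable for all systems with given localization constants. In two dimensions the wrong ansatz can win by a factor of two, however short the localization length.

## V. Phase detection from regularized (t)LIOMs

Let $\Lambda_x$ be the window of radius $r$ around $x$, where $1\le r\le\ell$. It contains $n=(2r+1)^d$ sites. Let $\rho_{x,s}$ be the reduction of the approximate eigenstate $s$ to $\Lambda_x$. For a time scale $T>0$, we define

$$
g(\tau)=\nu T^2f(\tau)+\frac1N\sum_x\Big(1-\overline{\operatorname{tr}\rho_{x,s}^2}\Big), \tag{5}
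$$

where the bar is the uniform average over $s$. **The new test assigns $H$ to the class with the smaller minimum of $g$.** It treats both classes identically. For finite-range $H$, it is a sum of local contractions whose individual cost is independent of $N$.

We abbreviate

$$
{\sum_O}'=\frac1N\sum_x2^{-n}\sum_{O\subset\Lambda_x},
$$

where $O$ runs over strings. Expanding $\rho_{x,s}$ in strings shows that the mean purity in Eq. (5) is $p(\tau)=\sum_O'\|\mathcal D_\tau O\|_2^2$.

Suppose a frame $\tau^*$ has been found by any means. Besides $f(\tau^*)$, we attach two numbers to it. The first is its tail weight,

$$
\delta^2=\frac1N\sum_x\|\tau_x^*-A_x\|_2^2 ,
$$

where $A_x$ is the projection of $\tau_x^*$ onto the strings in $\Lambda_x$. The second measures the local memory at time $T$ that the frame does not account for:

$$
\eta={\sum_O}'\big\langle O^\perp,(1+T^2\mathcal L^2)^{-1}O^\perp\big\rangle,\qquad
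O^\perp=O-\mathcal D_{\tau^*}O .
$$

Here $\mathcal L=[H,\cdot\,]$ is self-adjoint for $\langle\cdot,\cdot\rangle$.

**Theorem 2 (certificate).** For any Hamiltonian, any frame $\tau^*$, and every frame $\tau$ of the other class,

$$
g(\tau)-g(\tau^*)\ \ge\ 2^{-n}\Big(c\,\ell^{-d}-\frac{\delta^2}2\Big)-2\eta-2\nu T^2f(\tau^*), \tag{6}
$$

where $c>0$ is absolute.

*Proof.* We first show that $f$ controls the conservation of every $\mathcal D_\tau O$. By Eq. (2),

$$
2^{-n}\sum_{O\subset\Lambda_x}\|\mathcal L\mathcal D_\tau O\|_2^2
=\sum_{s,s'}\operatorname{tr}(\rho_{x,s}-\rho_{x,s'})^2\,\|P_sHP_{s'}\|_2^2 .
$$

The trace is at most 2, and it vanishes unless $s_y\ne s'_y$ for some $y$ with $|y-x|\le3\ell$. Also $\|[H,\tau_y]\|_2^2=4\sum_{s_y\ne s_y'}\|P_sHP_{s'}\|_2^2$. Averaging over $x$ gives, for every frame,

$$
{\sum_O}'\|\mathcal L\mathcal D_\tau O\|_2^2\le\nu f(\tau). \tag{7}
$$

Let $\Delta=\mathcal D_{\tau^*}-\mathcal D_\tau$. Since $O-\mathcal D_\tau O=O^\perp+\Delta O$, Pythagoras' theorem gives

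$$
\|\mathcal D_{\tau^*}O\|_2^2-\|\mathcal D_\tau O\|_2^2=\|\Delta O\|_2^2+2\operatorname{Re}\langle O^\perp,\Delta O\rangle .
$$

For the positive operator $M=1+T^2\mathcal L^2$, Cauchy–Schwarz gives

$$
2|\langle O^\perp,\Delta O\rangle|\le2\langle O^\perp,M^{-1}O^\perp\rangle+\tfrac12\|\Delta O\|_2^2+\tfrac12T^2\|\mathcal L\Delta O\|_2^2 .
$$

We sum over $O$ and apply Eq. (7) to both frames:

$$
p(\tau^*)-p(\tau)\ge\tfrac12{\sum_O}'\|\Delta O\|_2^2-2\eta-\nu T^2\big[f(\tau)+f(\tau^*)\big].
$$

The unknown $f(\tau)$ cancels against the first term of Eq. (5), leaving

$$
g(\tau)-g(\tau^*)\ge\tfrac12{\sum_O}'\|\Delta O\|_2^2-2\eta-2\nu T^2f(\tau^*). \tag{8}
$$

This holds whatever the classes of the two frames.

Now $\|A_x\|_2\le1$, and $\Delta$ has norm at most 1 because it is a difference of orthogonal projections. Hence

$$
\sum_{O\subset\Lambda_x}\|\Delta O\|_2^2\ge\|\Delta A_x\|_2^2\ge\tfrac12\|\Delta\tau_x^*\|_2^2-\|\tau^*_x-A_x\|_2^2 .
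$$

Since $\Delta\tau^*_x=\tau^*_x-\mathcal D_\tau\tau^*_x$, Eq. (3) completes the proof. ∎

The right side of Eq. (6) does not involve $\tau$. When it is positive, the competing class is excluded without being optimized. Moreover, $\eta$ can be bounded without diagonalizing $H$. Minimizing in each eigenspace of $\mathcal L$ gives

$$
\langle O^\perp,M^{-1}O^\perp\rangle=\min_Y\big(\|O^\perp-[H,Y]\|_2^2+T^{-2}\|Y\|_2^2\big), \tag{9}
$$

so any local trial operators $Y$ give a rigorous upper bound.

We now show that the certificate succeeds in every MBL phase as defined in Sec. III.

**Theorem 3 (correct detection).** Let $H$ be MBL in either class, and choose

$$
r=\lceil(\ln\ell)^{2/\kappa}\rceil,\qquad T=\exp(\ell^{\kappa/2}).
$$

There is an $\ell_0$, depending only on the constants in (H1)–(H3), such that for all $\ell\ge\ell_0$ and $L\ge K\ell$,

$$
\min_{\text{wrong class}}g-\min_{\text{correct class}}g\ \ge\ c\,2^{-n}\ell^{-d}
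$$

with probability at least $1-1/\ell$.

The parameters $r$ and $T$ do not depend on $\xi$, and the margin is only quasi-polynomially small in $\ell$. The theorem covers the Hamiltonians of Theorem 1(b), so $g$ correctly classifies systems on which $f$ fails.

For the concrete models, no localization assumption is needed near the commuting limits.

**Corollary.** For Eq. (4), with $S$ of either class, take $r=1$ and $T=C\ell^d$ with $C$ a large absolute constant. If $\sigma\le c\,\ell^{-2d}$, then with probability at least $0.99$ the class of $S$ has the lower minimum of $g$, by a margin of at least $c\,\ell^{-d}$. For topological $S$, $\sigma=0$, and large $\ell$ dividing $L$, the expected margin is at most $C\ell^{-d}\ln\ell$.

Both statements are proved in Appendix D. At the topological commuting point, the regularization thus raises the separation between the classes from $e^{-\Theta(\ell^d)}$ to $\ell^{-d}$, up to a logarithm.

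## VI. Conclusions

Small commutators do not determine the topology of an MBL system, because resonant baths can hide a topological mismatch. Commutators combined with local purity do determine it, for Kitaev-chain and toric-code order and for any localization length. The comparison can also be certified from one circuit.

Theorem 3 concerns detecting an MBL phase and does not prove that one exists. This matters in two dimensions, where generic MBL is expected to be metastable [14]. Theorem 2 and the Corollary apply regardless. Our constants are not optimized, and Theorem 1 is asymptotic, so it does not contradict the small-$\ell$ data of Refs. [5,7]. The performance of Eq. (5) at those gate sizes remains to be tested numerically.

## Appendix A: Incompatibility of the two classes

Conjugate both frames by the inverse circuit of the trivial one. They become $Z_x$ and $\tilde S_x=WS_xW^\dagger$, where $W$ has four layers and enlarges supports by at most $4\ell$. Let $|z\rangle$ be any joint eigenstate of the $Z_x$. We claim that some product $Y$ of the $\tilde S_x$ with $x\in Q$ is supported in $Q$ and obeys

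$$
|\langle z|Y|z\rangle|\le2^{-1/2}. \tag{A1}
$$

All constructions below lie well inside $Q$ when $K_0$ is large.

*Ring.* Take $b=a+20\ell$ and

$$
Y_0=\prod_{x=a}^{b-1}S_x\propto\gamma_{2a}\Big(\prod_{a<x<b}Z_x\Big)\gamma_{2b-1}.
$$

The parity $Z_J$ of $J=[a-10\ell,a+10\ell]$ anticommutes with $Y_0$. Conjugating $W$ by $Z_J$ changes only the gates that straddle an end of $J$. So $W^\dagger Z_JW$ equals $Z_J$ times even operators, each within $5\ell$ of one end of $J$.

Each of these operators is either disjoint from $Y_0$ or contained in $(a,b)$, so it commutes with $Y_0$. Thus $Y=WY_0W^\dagger$ anticommutes with $Z_J$, and $\langle z|Y|z\rangle=0$.

*Torus.* Take an $X$-loop $Y_X$ and a $Z$-loop $Y_Z$ along two squares of side about $100\ell$, displaced by half a diagonal. Each is a product of enclosed stabilizers. Cut $Y_X=X_1X_2$ at its two corners on that diagonal. Exactly one cut lies inside $Y_Z$, so $X_1$ anticommutes with $Y_Z$. Let $N_1,N_2,N_Z$ be the $4\ell$-neighborhoods of $X_1,X_2,Y_Z$. No site lies in all three.

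Denote conjugation by $W$ with a tilde. Put $|\phi_i\rangle=\tilde X_i|z\rangle$, $a=\langle z|\tilde Y_X|z\rangle$ and $b=\langle z|\tilde Y_Z|z\rangle$. Let $\Pi_B$ project onto the configuration $z$ on a set $B$.

The state $\phi_i$ is fixed by $\Pi_{N_Z\setminus N_i}$, and $\Pi_{N_Z}=\Pi_{N_Z\setminus N_2}\Pi_{N_Z\setminus N_1}$. Hence

$$
|a|=|\langle\phi_2|\Pi_{N_Z}|\phi_1\rangle|\le\|\Pi_{N_Z}\phi_1\| .
$$

If $a\neq0$, the normalized vector $\chi\propto\Pi_{N_Z}\phi_1$ therefore has overlap at least $|a|$ with $\phi_1$. The expectation of $\tilde Y_Z$ is $b$ in $\chi$ and $-b$ in $\phi_1$. The trace distance between these states gives $2|b|\le2\sqrt{1-a^2}$. So one of the loops satisfies Eq. (A1).

*Conclusion.* Let $P$ and $\Pi$ project onto any given values of the $\tilde S_x$ and of the $Z_x$ in $Q$, respectively. We have $P\le(1\pm Y)/2$ for one sign, and $\Pi Y\Pi=\langle z|Y|z\rangle\Pi$. Thus

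$$
\|P\Pi\|^2\le q:=\tfrac12(1+2^{-1/2}).
$$

So if one frame has definite values on $Q$, each sign pattern of the other has probability at most $q$. Choose the pattern $\operatorname{sgn}\langle\tau'_x\rangle$. The union bound gives

$$
1-q\le\sum_{x\in Q}\tfrac12\big(1-|\langle\tau'_x\rangle|\big)\le\tfrac12\sum_{x\in Q}\big(1-\langle\tau'_x\rangle^2\big),
$$

and $2(1-q)>1/4$. Finally, $\overline{1-\langle\tau_x'\rangle_s^2}=\|\tau'_x-\mathcal D_\tau\tau'_x\|_2^2$. Summing over disjoint cubes gives Eq. (3). ∎

## Appendix B: Conventional LIOMs from resonant baths

Here we prove Theorem 1(a).

**Step 1: a Clifford frame.** We construct a trivial frame $\tau^0$ of strings that commute with all topological stabilizers, except for one *root* in each outer block.

On the ring, the roots are the stabilizers joining adjacent inner blocks. In each inner block, shift the Majoranas cyclically, with one sign chosen to make the gate even. This maps the $Z_x$ to the $\ell-1$ internal stabilizers and to the bilinear of the two end Majoranas. That bilinear anticommutes only with two roots.

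On the torus, the plaquettes cut by both layers lie at $(0,\ell/2)$ and $(\ell/2,0)$ modulo $\ell$, and they have the same type. Exchanging $X$ and $Z$ if necessary, we take this type to be $Z$. View the $X$-plaquettes as vertices and the qubits as edges.

The vertices interior to an outer block form a connected graph. Choose a rooted spanning tree of it. Every remaining vertex lies inside an inner block and has an interior neighbor. Attach it to that neighbor as a leaf.

For a non-root vertex $v$, let $e(v)$ be the edge to its parent. Let $C_v$ consist of three CNOTs from $e(v)$ to the other qubits of $v$. It maps $X_{e(v)}$ to $S_v$ and fixes all other single-qubit $X$ operators.

Apply the $C_v$ with children before parents. The attached leaves act in the inner layer, and the interior vertices act in the outer layer. Each $X_{e(v)}$ ends as $S_v$, since the only other controls in $v$ belong to its children. Prepend Hadamard gates on the $e(v)$.

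The resulting frame consists of the non-root $X$-plaquettes and of $Z$-strings commuting with them. By locality, each string anticommutes with a bounded number of roots.

**Step 2: the bath.** On the ring, likewise view stabilizers as vertices and sites as edges. In both dimensions, $Z_e$ flips exactly the two ends of $e$. In each outer block, choose a connected set of $m$ interior vertices containing the root. This is the bath.

Its configurations $s\in\{\pm1\}^m$ have projectors $\Pi_s$ and energies $E(s)=\sum_jJ_js_j$. Let $E_1^\pm\le\dots\le E^\pm_{2^{m-1}}$ be the energies with parity $\prod_js_j=\pm1$. Let $k(s)\in\{1,\dots,2^{m-1}\}$ enumerate the non-root signs. Define $\pi(s)$ to be the configuration with the same parity as $s$ and with energy rank $k(s)$. Then $\pi$ is a permutation.

The configurations $s$ and $\pi(s)$ differ on an even number of vertices. So some product $Z(s)$ of $Z$'s on edges within the bath takes one to the other. The operator

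$$
w=\sum_sZ(s)\Pi_s
$$

is a unitary inside the outer block. It commutes with all stabilizers outside the bath, and $w^\dagger H_{\rm bath}w=\sum_sE(\pi(s))\Pi_s$.

Apply these unitaries after the outer gates of Step 1. This gives a trivial two-layer frame $\tau$. A string $\tau_x^0$ flips at most the root of any bath, which changes the parity but not $k$. So $\|[H_0,\tau_x]\|_2$ is at most a sum of a bounded number of terms

$$
\Omega=\Big(2^{1-m}\sum_k(E_k^+-E_k^-)^2\Big)^{1/2}.
$$

**Step 3: the energy mismatch.** Let $\Phi_\pm$ be the distribution functions of the two spectra, and let $B=2\sum_j|J_j|$ be the bandwidth. Then

$$
\Omega^2\le B\,2^{1-m}\sum_k|E^+_k-E^-_k|=B\int|\Phi_+-\Phi_-|\le B^{3/2}\|\Phi_+-\Phi_-\|_{L^2}.
$$

The two characteristic functions differ by $2\prod_j(i\sin tJ_j)$. Plancherel's theorem and $\mathbb E\sin^2(tJ)=(1-e^{-2t^2})/2$ give

$$
\mathbb E\|\Phi_+-\Phi_-\|_{L^2}^2=\frac2\pi\,2^{-m}\int_{\mathbb R}\frac{(1-e^{-2t^2})^m}{t^2}\,dt\le C\,2^{-m}.
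$$

Since $\mathbb EB^3\le Cm^3$, Cauchy–Schwarz yields

$$
\mathbb Ef(\tau)\le Cm^{3/2}2^{-m/2}. \tag{B1}
$$

Taking $m\ge c\ell^d$ proves the upper bound.

**Step 4: the lower bound.** In any trivial frame, $\tau_x$ is supported in a cube of side $2\ell$. At most $(2\ell+1)^d$ stabilizers meet this cube. Let $\Pi$ project onto $S_y=-\operatorname{sgn}J_y$ for all of them.

By (S), $\Pi\tau_x\Pi=e_x\Pi$ for a number $e_x$. Only these stabilizers contribute to $[H_0,\tau_x]$, and their Hamiltonian has gap $2\min|J_y|$ above $\Pi$. Hence

$$
\|[H_0,\tau_x]\|_2^2\ge4\min J_y^2\,\|(1-\Pi)\tau_x\Pi\|_2^2\ge4\min J_y^2\,(1-e_x^2)\,2^{-(2\ell+1)^d}.
$$

Apply Lemma 1 to a state with $S_y=-\operatorname{sgn}J_y$ throughout the $3\ell$-neighborhood of $Q$. It gives $\sum_{x\in Q}(1-e_x^2)\ge1/4$. The minimum of $J_y^2$ over that neighborhood has expectation at least $c\ell^{-2d}$. Summing over disjoint cubes gives $\mathbb Ef_{\rm triv}\ge c\ell^{-3d}2^{-(2\ell+1)^d}$. ∎

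## Appendix C: Systems on which the commutator test fails

Here we prove Theorem 1(b), using the conventions of Appendix B.

**The Hamiltonian.** Mark a sublattice of sites $y$ with spacing $10\ell$, each having all coordinates equal to $\lfloor\ell/4\rfloor$ within its outer block. Group them into neighboring pairs $(y,y')$ along the first axis. Set

$$
\theta=e^{-50\ell/\xi},\qquad V=\prod_{\rm pairs}e^{i\theta Z_yZ_{y'}},\qquad H^{(\ell)}=VH_0V^\dagger .
$$

Let $u,v$ be the two stabilizers flipped by $Z_y$. Define $b_y=J_uS_u+J_vS_v$, $B_y=iZ_yb_y$ and $j_y=\|B_y\|_2^2=J_u^2+J_v^2$. With $\vartheta=\sin2\theta$,

$$
H^{(\ell)}=H_0'+\vartheta\sum_yB_yZ_{y'},
$$

where $H_0'$ is $H_0$ with each $b_y$ multiplied by $\cos2\theta$.

This form gives (H1). For (H2), take $V_k=1$ if $k\le50\ell$, with error at most $2\theta\le2e^{-k/\xi}$. If $k>50\ell$, each pair fits inside a gate of one of the layers, so take $V_k=V$. The energy differences in (H3) are $2\sum_{x\in F}J_xs_x$. These are Gaussian with variance at least 4, so (H3) holds with $\alpha=1$.

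In any frame, each $\tau_x$ meets the support of at most one $B_y$. The three parts of its commutator with $H^{(\ell)}$ then act near $y'$ as $1$, $Z_{y'}$ and $B_{y'}$, which are mutually orthogonal. Thus

$$
2Nf=\sum_x\|[H_0',\tau_x]\|_2^2+\vartheta^2\sum_{y,x}\Big(\|[B_y,\tau_x]\|_2^2+j_{y'}\|[Z_y,\tau_x]\|_2^2\Big). \tag{C1}
$$

**Topological frames.** A nonzero block $P_sAP_{s'}$ with $s\ne s'$ flips at least two signs. On the torus, this holds because the plaquettes of each type multiply to 1. On the ring, it holds for even $A$ because the stabilizers multiply to the fermion parity, up to sign. Hence, for $A=B_y$ or $Z_y$,

$$
\sum_x\|[A,\tau_x]\|_2^2\ge8\big(\|A\|_2^2-\|\mathcal D_\tau A\|_2^2\big).
$$

Both operators have the form $A=[H_0',Y]$. For $B_y$ take $Y=Z_y/(2i\cos2\theta)$. For $Z_y$ take $Y=b_y^{-1}Z_y/(2\cos2\theta)$, which exists almost surely. Put $a_y=\sum_{|x-y|\le3\ell}\|[H_0',\tau_x]\|_2^2$. By Eq. (2),

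$$
\|\mathcal D_\tau A\|_2^2=\langle Y,[H_0',\mathcal D_\tau A]\rangle\le\|Y\|_2\|A\|\sqrt{a_y}.
$$

The sums $a_y$ involve disjoint sets of sites. So each $y$ contributes to Eq. (C1) a nonnegative amount that is at least

$$
a_y+8\vartheta^2(j_y+j_{y'})-\vartheta^2R_y\sqrt{a_y}\ \ge\ 8\vartheta^2(j_y+j_{y'})-\tfrac14\vartheta^4R_y^2 .
$$

Here $R_y$ is an almost surely finite function of four couplings, which can be chosen independently of $\ell$ once $\cos2\theta\ge1/2$. Divide by $\vartheta^2$ and apply dominated convergence to the positive part. Since $\mathbb Ej_y=2$,

$$
\mathbb Ef_{\rm top}\ge(1-o(1))\,16\vartheta^2(10\ell)^{-d}.
$$

**A trivial frame.** Use Appendix B with baths of size $m\ge c\ell^d$, placed in the half or quadrant of each block opposite to the marked position. Then $S_u$ and $S_v$ belong to the frame. Both $Z_y$ and $B_y$ anticommute with these two members and commute with all others.

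For $d=2$, one more CNOT in the inner gate replaces the member $S_u$ by $S_uS_v$. Then $Z_y$ and $B_y$ flip only one member. In either dimension they therefore flip $2/d$ members.

Equation (B1) also holds for $H_0'$, whose bath couplings are unchanged. So Eq. (C1) gives

$$
\mathbb Ef_{\rm triv}\le\frac{16}d\vartheta^2(10\ell)^{-d}+e^{-c\ell^d}.
$$

The last term is of lower order for every $\xi$ if $d=2$, and for sufficiently large $\xi$ if $d=1$. ∎

## Appendix D: Error estimates for the certificate

**Proof of Theorem 3.** We apply Theorem 2 with $\tau_x^*=V_\ell S_xV_\ell^\dagger$. Call a quantity *negligible* if it is $O(e^{-\ell^a})$ for some $a>0$, uniformly in $L$. Since $n$ is polylogarithmic in $\ell$, multiplication by $2^n$ or by a power of $\ell$ preserves this property. By telescoping, (H2) extends to a product of $j$ single-site operators with $\varepsilon$ replaced by $j\varepsilon$.

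*Commutator cost.* Since $\mathcal LI_x=0$,

$$
\|\mathcal L\tau^*_x\|_2^2=\langle\mathcal L^2\tau_x^*,\tau_x^*-I_x\rangle\le\|\mathcal L^2\tau_x^*\|_2\,\|\tau_x^*-I_x\|_2 .
$$

Only overlapping terms contribute to the double commutator, so (H1) bounds $\mathbb E\|\mathcal L^2\tau_x^*\|_2^2$ by a polynomial in $\ell$. Thus $\mathbb Ef(\tau^*)\le{\rm poly}(\ell)\,\varepsilon(\ell)$, and $\nu T^2\,\mathbb Ef(\tau^*)$ is negligible.

*Tails.* Take an even $k\approx r/3$. The operator $V_kS_xV_k^\dagger$ is supported in $\Lambda_x$. Comparing it and $\tau^*_x$ with $I_x$ gives

$$
\mathbb E\delta^2\le C[\varepsilon(k)+\varepsilon(\ell)]^2\le Ce^{-c(\ln\ell)^2}.
$$

*Residual memory.* Fix a string $O\subset\Lambda_x$. We first replace $\tau^*$ by the exact integrals $I$. Write $\mathcal D_{\tau^*}O=G(\tau^*)$, where $|G|\le1$ and $G$ depends on at most $\nu$ signs $s_y$. Then

$$
\|G(I)-\mathcal D_IO\|_2\le\|V_\ell^\dagger OV_\ell-V^\dagger OV\|_2 .
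$$

The overlaps $\langle P_s^{*},P^I_{s'}\rangle$ between the eigenprojectors of the two families are nonnegative. Therefore

$$
\|G(\tau^*)-G(I)\|_2^2=\sum_{s,s'}|G(s)-G(s')|^2\langle P^*_s,P^I_{s'}\rangle\le\sum_{|y-x|\le3\ell}\|\tau_y^*-I_y\|_2^2 .
$$

So $\mathbb E\|\mathcal D_{\tau^*}O-\mathcal D_IO\|_2^2$ is negligible.

Next take an even $R\approx\ell^{\kappa/(4d)}$, which exceeds $r$ for large $\ell$. Put $O_R=VV_R^\dagger OV_RV^\dagger$. By (H2), $\mathbb E\|O-O_R\|_2^2$ is negligible. Since $0\le M^{-1}\le1$, it remains to bound the resolvent form on $O_R-\mathcal D_IO_R$.

By (S), this operator is the sum of the blocks $P^I_{s^F}O_RP^I_s$, where $F$ is a nonempty subset of a fixed cube of side $7R$. These blocks lie in mutually orthogonal $\mathcal L$-invariant subspaces. Since $O_R$ is unitary, each block has squared norm at most $\|P_s^I\|_2^2$, which is the probability of $s$.

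On a block whose two spectra are at least $\omega$ apart, $M^{-1}\le(T\omega)^{-2}$. For the other blocks, use (H3) and sum over $F$. The expected resolvent form is at most

$$
(T\omega)^{-2}+e^{CR^d}\omega^\alpha .
$$

For $\omega=T^{-1/2}$ this is negligible, because $R^d\approx\ell^{\kappa/4}$ and $\ln T=\ell^{\kappa/2}$. The total weight of $\sum'$ is at most $2^n$, so $\mathbb E\eta$ is negligible.

After division by $2^{-n}\ell^{-d}$, each error term in Eq. (6) has an expectation that decays faster than every power of $\ell$. Markov's inequality finishes the proof. ∎

**Proof of the Corollary.** Take $\tau^*=S$. Then $\delta=0$ and $\mathbb Ef(\tau^*)\le C\sigma^2$.

A string $O\subset\Lambda_x$ that commutes with all stabilizers has $O^\perp=0$. Otherwise $O^\perp=O$ and $[H_0,O]=2bO$, where $b=\sum J_yS_y$ runs over the stabilizers that anticommute with $O$. On each joint eigenspace, $b$ is Gaussian with variance at least 1.

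In Eq. (9), take the local operator $Y=(2b)^{-1}\mathbf 1_{|b|>\omega}\,O$. Then

$$
\mathbb E\|O-[H_0,Y]\|_2^2\le C\omega,\qquad\mathbb E\|Y\|_2^2\le C/\omega .
$$

Independence gives $\mathbb E\|[H-H_0,Y]\|_2^2\le C\sigma^2/\omega$. Choosing $\omega=\sigma+1/T$ yields $\mathbb E\eta\le C(\sigma+1/T)$. The expected error in Eq. (6) is therefore at most

$$
C\big(\sigma+T^{-1}+\ell^dT^2\sigma^2\big).
$$

First take $T/\ell^d$ to be a large constant, and then $\sigma\ell^{2d}$ to be a small one. This makes the error an arbitrarily small multiple of $\ell^{-d}$, and Markov's inequality gives the first claim.

For the second claim, Eq. (8) at $\sigma=0$ shows that every frame has $g\ge g(S)-2\eta$, where $\mathbb E\eta\le C\ell^{-d}$. Take the trivial frame of Appendix B with $m=\lceil C'\ln\ell\rceil$. For large $C'$, Eq. (B1) gives $\nu T^2\,\mathbb Ef\le\ell^{-d}$.

All stabilizers outside the baths have definite values in the approximate eigenstates of this frame. By (S), a window that meets no bath stabilizer has the same purity as in the frame $S$. The remaining windows form a fraction at most $Cm\ell^{-d}$, which proves the bound. ∎
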